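\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\title{The Degree of Stiefel Manifolds, Computed at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

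\begin{document}

\begin{abstract}
We give a short proof of the formula of Brysiewicz and Gesmundo for the degree of the variety of orthonormal $k$-frames in $\bbC^n$. The section of this variety at infinity is the image of a vector bundle on a product of two isotropic Grassmannians, and Cauchy's determinant gives its degree for all $k\le n$ at once.
\end{abstract}

\maketitle

\section{Introduction}

A real $k\times n$ matrix $A$ satisfies $AA^T=\id_k$ exactly when its columns form a Parseval frame of $\mathbb{R}^k$, or equivalently when its rows are orthonormal. The complex solutions of these equations form the \emph{Stiefel manifold}
\[
\St(k,n)=\{A\in\Mat_{k\times n}(\bbC): AA^T=\id_k\},\qquad 1\le k\le n.
\]
For $k=n$ this is the orthogonal group, whose degree was obtained by Brandt, Bruce, Brysiewicz, Krone and Robeva \cite{BBBKR} from Kazarnovskii's integral formula. Brysiewicz and Gesmundo then settled the general case. In their theorem, lattice paths take unit steps north and east, and \emph{non-intersecting} means vertex-disjoint.

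\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{thm:main}
Let $1\le k\le n$.
\begin{itemize}
\item If $n\le 2k-1$, put $r=\lfloor n/2\rfloor$. Then
\[
\deg\St(k,n)=2^k L_{k,n},
\]
where $L_{k,n}$ counts the families of $r$ non-intersecting lattice paths from the points $(-a_i,0)$ to the points $(0,b_j)$, for
\begin{align*}
(a_1,\dots,a_r)&=(\underbrace{k-1,k-2,\dots,2k-n}_{n-k},\ \underbrace{2k-n-2,2k-n-4,\dots,n-2r}_{r-(n-k)}),\\
(b_1,\dots,b_r)&=(n-2,n-4,\dots,n-2r).
\end{align*}
\item If $n\ge 2k-1$, then
\[
\deg\St(k,n)=2^{\binom{k+1}{2}}.
\]
\end{itemize}
\end{theorem}

The only earlier proof we know is the one in \cite{BG}, which uses a different method in each range. For $n\ge 2k-1$, a dimension count shows that the projective closure is a complete intersection. For $n\le 2k-1$, the Peter--Weyl theorem and the branching rules of $\SO(n)$ turn the leading term of the Hilbert polynomial into an integral of volumes of Gelfand--Tsetlin polytopes. These volumes are found by an induction depending on the parity of $n$, and are then integrated.

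We intersect with the hyperplane at infinity instead. One block matrix computation identifies this intersection, with its multiplicities, and one determinant expansion gives its degree. The argument needs no representation theory, asymptotics or induction. It covers both ranges, both parities and the case $k=n$ together. Its inputs are the textbook facts stated in Section~\ref{sec:prelim}, classical determinant identities, and the Lindstr\"om--Gessel--Viennot lemma.

Several ingredients have a history. Sweeping out a cone by a homogeneous vector bundle is Kempf's technique of collapsing \cite{Kempf}. A bundle recording an isotropic row space is used for the dimension count in \cite[Section 3]{BG}; ours also records the kernel and an isometry defined on it. Limits of orthogonal matrices are classically described by pairs of isotropic subspaces, see for instance \cite[Section 4]{HT}, and Lim and Ye \cite{LY} describe the set of points at infinity of a related variety, the Grassmannian of symmetric involutions. Lemmas~\ref{lem:OG} and~\ref{lem:cauchy} are known, and we include their short proofs. The class computed in the first is a special case of the formulas of \cite{JLP,HarrisTu}. The second belongs to the work of Lascoux \cite{Las} and Laksov, Lascoux and Thorup \cite{LLT} on characteristic classes of tensor products. The passage from a determinant to lattice paths is the same as in \cite{BBBKR,BG}. Our contribution is Theorem~\ref{thm:infinity} and the proof of Theorem~\ref{thm:main} that it provides.

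\section{Preliminaries}\label{sec:prelim}

Varieties are complex, reduced and possibly reducible. The cycle $[Y]$ of a variety is the sum of its irreducible components.

\subsection{Degree, cones and the hyperplane at infinity}

The degree of a cone in $\bbC^m$ is the degree of its projectivization, and we extend it linearly to cycles of cones. We use three facts from \cite{Ful}.

Let $X\subseteq\bbC^m$ be closed of pure dimension $N\ge1$. Let $\widehat X\subseteq\bbC^m\times\bbC$ be the closure of $\{(zx,z):x\in X,\ z\neq0\}$, that is, the cone over the projective closure of $X$. The \emph{cycle at infinity} $X_\infty$ is the divisor of the function $z$ on $\widehat X$. It is a positive combination of $N$-dimensional cones in $\bbC^m$. A hyperplane section preserves the degree, so
\begin{equation}\label{eq:bezout}
\deg X=\deg X_\infty .
\end{equation}

Divisors can be computed on a parametrization. Let $\Phi:Y'\to Y$ be a proper morphism of pure-dimensional varieties which restricts to an isomorphism of dense open subsets. If a regular function $z$ on $Y$ vanishes identically on no component, then \cite[Proposition 1.4]{Ful}
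\begin{equation}\label{eq:push}
\dv(z)=\Phi_*\dv(z\circ\Phi).
\end{equation}

Finally, let $Y$ be smooth, projective and pure-dimensional, let $\calE\subseteq Y\times\bbC^m$ be a subbundle of positive rank, and let $\pi:\calE\to\bbC^m$ be the projection, which is proper. The hyperplane class of $\bbP^{m-1}$ pulls back to $c_1(\mathcal O(1))$ on the bundle of lines $\bbP\calE$. By the definition of the Segre class $1/c(\calE)$ \cite[Sections 3.1 and 3.2]{Ful},
\begin{equation}\label{eq:segre}
\deg\pi_*[\calE]=\int_Y\frac1{c(\calE)} .
\end{equation}

\subsection{Schur classes and isotropic Grassmannians}

Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The Schur polynomial of a partition $\lambda$ is
\[
s_\lambda(x_1,\dots,x_d)=\det\bigl[x_i^{\lambda_j+d-j}\bigr]/\Delta(x)
\]
if $\lambda$ has at most $d$ nonzero parts, and is zero otherwise. Evaluating it at the Chern roots of a bundle $\calF$ gives the class $s_\lambda(\calF)$. If $\calW$ is the quotient of a trivial bundle by a subbundle $\calK$, then $c(\calW)=1/c(\calK)$, and the two Jacobi--Trudi identities \cite[I.3]{Mac} give
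\begin{equation}\label{eq:conj}
s_\lambda(\calW)=s_{\lambda'}(\calK^*),
\end{equation}
where $\lambda'$ is the conjugate partition.

Let $\calU$ be the tautological subbundle on the Grassmannian $\bbG(d,m)$ of $d$-dimensional subspaces of $\bbC^m$. We use the duality of Schubert classes \cite[Sections 14.6 and 14.7]{Ful}: for $\lambda,\nu$ with at most $d$ parts, the integral of $s_\lambda(\calU^*)s_\nu(\calU^*)$ is $1$ if $\lambda_i+\nu_{d+1-i}=m-d$ for all $i$, and is $0$ otherwise.

Fix a nondegenerate symmetric form $\langle-,-\rangle$ on $\bbC^m$. For $0\le 2d\le m$, let $\OG(d,m)\subseteq\bbG(d,m)$ be the variety of \emph{isotropic} subspaces, those on which the form vanishes. When $m=2d$ we keep both components.

\begin{lemma}\label{lem:OG}
The variety $\OG(d,m)$ is smooth of pure dimension $d(m-d)-\binom{d+1}2$, and
\[
\int_{\OG(d,m)}s_\lambda(\calU^*)=
\begin{cases}2^d&\text{if }\lambda=(m-d-1,\,m-d-2,\dots,m-2d),\\ 0&\text{otherwise.}\end{cases}
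\]
\end{lemma}

\begin{proof}
The form defines a section of $\Sym^2\calU^*$ with zero set $\OG(d,m)$. At a zero $U$, its derivative sends $\varphi\in\Hom(U,\bbC^m/U)$ to the form $\langle\varphi u,v\rangle+\langle u,\varphi v\rangle$. This derivative is onto because $\bbC^m/U\to U^*$ is onto. Hence $\OG(d,m)$ is smooth of the stated dimension, and its class is the top Chern class of $\Sym^2\calU^*$. In terms of the Chern roots $y_i$ of $\calU^*$, this class is
\[
\prod_{i\le j}(y_i+y_j)=2^d\,y_1\cdots y_d\,\frac{\Delta(y_1^2,\dots,y_d^2)}{\Delta(y)}=2^d s_{(d,d-1,\dots,1)}(y).
\]
Now apply duality.
\end{proof}

\subsection{Stiefel manifolds}

Matrices act on row vectors. Thus $A\in\Mat_{k\times n}$ is a map $\bbC^k\to\bbC^n$ whose image is its row space. Both spaces carry the standard symmetric form. At $A\in\St(k,n)$, the derivative of $A\mapsto AA^T$ sends $\frac12SA$ to $S$ for every symmetric matrix $S$, so it is onto. Hence $\St(k,n)$ is smooth of pure dimension
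\[
N=kn-\binom{k+1}2 .
\]
From here through Section~\ref{sec:degree} we assume $n\ge2$, and we put
\[
X=\St(k,n),\qquad r=\min\{k,\lfloor n/2\rfloor\},\qquad p=k-r,\qquad e=n-2r.
\]
Then $r\ge1$, $N\ge1$, and
\begin{equation}\label{eq:either}
p=0\quad\text{or}\quad e\le1 .
\end{equation}
The cone $\widehat X$ is the closure of $\{(A,z):AA^T=z^2\id_k,\ z\ne0\}$. So every matrix in the support of $X_\infty$ has isotropic row space, and therefore rank at most $r$.

\subsection{Outline of the proof}

In Section~\ref{sec:infinity} we solve the equation $AA^T=z^2\id_k$ in block form and set $z=0$. This shows that $X_\infty=\pi_*[\calE]$ for an explicit bundle $\calE$ on a product of two isotropic Grassmannians. In Section~\ref{sec:degree} we expand $1/c(\calE)$ in Schur classes. The coefficients are determinants of binomial coefficients, and by Lemma~\ref{lem:OG} a single one contributes to the degree. The two parts of Theorem~\ref{thm:main} are two readings of that determinant.

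\section{The cycle at infinity of $\St(k,n)$}\label{sec:infinity}

\subsection{A bundle on two isotropic Grassmannians}

Give $\bbC^k\oplus\bbC^e$ the quadratic form $(x,y)\mapsto xx^T-yy^T$. Since $k\le n$ we have $2p\le k+e$, so we may set
\[
P=\OG(p,k+e),\qquad Q=\OG(r,n).
\]
By \eqref{eq:either}, a subspace $\Gamma\in P$ meets $0\oplus\bbC^e$ only in $0$. So the points of $P$ are exactly the graphs of the form-preserving linear maps $K\to\bbC^e$, where $K\subseteq\bbC^k$ has dimension $p$. Write $K_\Gamma$ for the domain of the map with graph $\Gamma$. The spaces $K_\Gamma$ form a subbundle $\calK$ of $P\times\bbC^k$, isomorphic to the tautological bundle of $P$. Let $\calW=\bbC^k/\calK$, and let $\calU$ be the tautological bundle of $Q$. Both have rank $r$. Define
\[
\calE=\Hom(\calW,\calU)=\{(\Gamma,U,A)\in P\times Q\times\Mat_{k\times n}: K_\Gamma\subseteq\ker A,\ \operatorname{im}A\subseteq U\},
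\]
and let $\pi:\calE\to\Mat_{k\times n}$ be the projection. As $k+e-p=n-r$, Lemma~\ref{lem:OG} shows that $\calE$ has pure dimension
\[
p(n-r)-\binom{p+1}2+r(n-r)-\binom{r+1}2+r^2=N .
\]

\subsection{Solving the equations in a chart}

Let $0\le t\le r$. Choose an ordering of the $k$ rows, and write matrices in a basis of $\bbC^n$ with Gram matrix
\[
J=\begin{pmatrix}0&0&\id_t\\0&\id_{n-2t}&0\\ \id_t&0&0\end{pmatrix}.
\]
In these coordinates $X$ is defined by $AJA^T=\id_k$. The open set $\Omega\subseteq\Mat_{k\times n}$ on which the upper left $t\times t$ block is invertible will be called a \emph{$t$-chart}. Every matrix of rank $t$ with isotropic row space lies in some $t$-chart, because a basis of an isotropic subspace of dimension $t$ extends to a basis with Gram matrix $J$.

Let $G$ be the variety of invertible $k\times k$ matrices whose last $k-t$ columns are those of $\id_k$. Each $A\in\Omega$ factors uniquely as
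\begin{equation}\label{eq:factor}
A=g\begin{pmatrix}\id_t&B_1&C_1\\0&B_2&C_2\end{pmatrix},\qquad g\in G,
\end{equation}
with column blocks of widths $t$, $n-2t$, $t$. The first $t$ columns of $g$ are those of $A$. Put $H=g^{-1}(g^{-1})^T$, and split it into blocks $H_{ij}$ according to $k=t+(k-t)$. Define
\begin{align*}
R&=\{(g,w)\in G\times\Mat_{(k-t)\times(n-2t)}: ww^T=H_{22}\},\\
V&=\{(B,D)\in\Mat_{t\times(n-2t)}\times\Mat_{t\times t}: D+D^T+BB^T=0\}.
\end{align*}
The equation of $V$ says that $(\id_t\ B\ D)$ has isotropic row space. Hence the matrices in $\Omega$ of rank $t$ with isotropic row space are those of the form
\begin{equation}\label{eq:rankt}
g\begin{pmatrix}\id_t&B&D\\0&0&0\end{pmatrix},\qquad g\in G,\quad(B,D)\in V .
\end{equation}

\begin{lemma}\label{lem:chart}
The morphism $\Phi:R\times V\times\bbC\to\Omega\times\bbC$ given by
\[
\Phi(g,w,B,D,z)=\left(g\begin{pmatrix}\id_t&B&D+\frac12z^2H_{11}\\[2pt] 0&zw&z^2H_{21}-zwB^T\end{pmatrix},\ z\right)
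\]
restricts to an isomorphism from $R\times V\times\bbC^*$ onto $\widehat X\cap(\Omega\times\bbC^*)$. In particular, $R\times V\cong X\cap\Omega$.
\end{lemma}

\begin{proof}
For $A$ as in \eqref{eq:factor}, the equation $AJA^T=z^2\id_k$ reads
\[
C_1+C_1^T+B_1B_1^T=z^2H_{11},\qquad C_2+B_2B_1^T=z^2H_{21},\qquad B_2B_2^T=z^2H_{22}.
\]
For $z\neq0$, set $B=B_1$, $D=C_1-\frac12z^2H_{11}$ and $w=B_2/z$. The first equation becomes $(B,D)\in V$, the second determines $C_2$, and the third becomes $(g,w)\in R$. This gives the inverse of $\Phi$. For the last assertion, take $z=1$.
\end{proof}

\subsection{Passing to the limit}

The charts with $t<r$ show that matrices of small rank can be ignored. The charts with $t=r$ then give the multiplicities.

\begin{lemma}\label{lem:small}
Every component of $X_\infty$ contains a matrix of rank $r$.
\end{lemma}

\begin{proof}
The components have dimension $N$. So it suffices to show, for each $t<r$, that the set $Z$ of matrices of rank $t$ in the support of $X_\infty$ has dimension less than $N$. Finitely many $t$-charts cover $Z$. Let $\Omega$ be one that meets $Z$, and let $R'\subseteq G$ be the image of $R$ under $(g,w)\mapsto g$.

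By Lemma~\ref{lem:chart}, the regular map $(A,z)\mapsto g$ sends $\widehat X\cap(\Omega\times\bbC^*)$ into $R'$. It therefore sends $\widehat X\cap(\Omega\times\bbC)$ into the closure of $R'$. From \eqref{eq:rankt} we get
\[
\dim(Z\cap\Omega)\le\dim R'+\dim V .
\]
Since $\dim R+\dim V=N$, it remains to prove $\dim R'<\dim R$. We check that every fiber of $R\to R'$ is infinite. As $t<r$, the matrix $w$ has at least one row and at least two columns. Each fiber contains some $w\neq0$: this is automatic if $H_{22}\ne0$, and if $H_{22}=0$ we take all rows of $w$ equal to one nonzero isotropic vector. The fiber then contains the orbit $w\cdot\SO(n-2t)$. This orbit is infinite, because $\SO(n-2t)$ is connected and fixes no nonzero vector.
\end{proof}

\begin{theorem}\label{thm:infinity}
As cycles on $\Mat_{k\times n}$, we have $X_\infty=\pi_*[\calE]$.
\end{theorem}

\begin{proof}
Each component of either side contains a matrix of rank $r$ with isotropic row space. For $X_\infty$ this is Lemma~\ref{lem:small}, and for $\pi_*[\calE]$ it holds because each fiber of $\calE$ contains one. So it is enough to compare the two cycles on an $r$-chart $\Omega$. Take $t=r$ in Lemma~\ref{lem:chart}.

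The morphism $\Phi$ is now finite. Indeed, $g,B,D,z$ are regular functions of the image point in the affine variety $\Omega\times\bbC$. By \eqref{eq:either}, the $p\times e$ matrix $w$ is either empty or a single column, whose entries satisfy the monic equations $w_i^2=(H_{22})_{ii}$. Thus $\Phi$ is proper. The locus $z\ne0$ is dense in its source and in $\widehat X$, so by Lemma~\ref{lem:chart} it maps onto $\widehat X\cap(\Omega\times\bbC)$ and \eqref{eq:push} applies. The divisor of $z$ on $R\times V\times\bbC$ is $[R\times V\times\{0\}]$, whence
\[
X_\infty|_\Omega=\Phi_*[R\times V\times\{0\}].
\]

It remains to identify $\Phi|_{z=0}$ with $\pi$ over $\Omega$. If $(\Gamma,U,A)\in\calE$ and $A\in\Omega$, then $A$ has rank exactly $r$. So $A$ has the form \eqref{eq:rankt}, with $U=\operatorname{im}A$ and $K_\Gamma=\ker A$. A point of $\pi^{-1}(\Omega)$ is therefore the same as a matrix $A$ of the form \eqref{eq:rankt} together with a form-preserving map $\ker A\to\bbC^e$. The last $p$ rows of $g^{-1}$ are a basis of $\ker A$, and their Gram matrix is $H_{22}$. In this basis, such a map is a matrix $w$ with $ww^T=H_{22}$. This gives an isomorphism $\pi^{-1}(\Omega)\cong R\times V$ which carries $\pi$ to $\Phi|_{z=0}$.
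\end{proof}

\begin{example}
For $\St(2,3)$ we have $r=p=e=1$. Both $P$ and $Q$ are conics, and $\Gamma\mapsto K_\Gamma$ is a double cover $P\to\bbP^1$. The cycle at infinity is twice the cone over the quartic surface $\bbP^1\times Q\subseteq\bbP^5$, so $\deg\St(2,3)=8$.
\end{example}

\section{Degree of $\St(k,n)$ for all $n\ge k$}\label{sec:degree}

\subsection{The degree as a determinant}

For sequences $\alpha,\beta$ of $r$ nonnegative integers, put
\[
M(\alpha,\beta)=\det\left[\binom{\alpha_i+\beta_j}{\alpha_i}\right]_{1\le i,j\le r},
\]
and let $\delta=(r-1,\dots,1,0)$.

\begin{lemma}[cf.\ \cite{Las,LLT}]\label{lem:cauchy}
With $\lambda,\mu$ ranging over the partitions with at most $r$ parts,
\[
\prod_{i,j=1}^r\frac1{1-x_i-y_j}=\sum_{\lambda,\mu}M(\lambda+\delta,\mu+\delta)\,s_\lambda(x)\,s_\mu(y).
\]
\end{lemma}

\begin{proof}
Cauchy's determinant is $\det[1/(u_i+v_j)]=\Delta(u)\Delta(v)/\prod_{i,j}(u_i+v_j)$. Taking $u_i=1-x_i$ and $v_j=-y_j$, we see that the left side equals
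\[
\frac1{\Delta(x)\Delta(y)}\det\left[\frac1{1-x_i-y_j}\right]
=\frac1{\Delta(x)\Delta(y)}\det\Biggl[\,\sum_{a,b\ge0}x_i^a\binom{a+b}{a}y_j^b\Biggr].
\]
The last matrix is a product of three matrices, and the Cauchy--Binet formula gives the right side.
\end{proof}

\begin{theorem}\label{thm:det}
For $1\le i\le r$, let $a_i=\min\{k-i,\,n-2i\}$ and $b_i=n-2i$. Then
\[
\deg\St(k,n)=2^kM(a,b).
\]
\end{theorem}

\begin{proof}
Let $x_i$ and $y_j$ be the Chern roots of $\calW$ and $\calU^*$. Then $\calE=\calW^*\otimes\calU$ has total Chern class $\prod_{i,j}(1-x_i-y_j)$. Combining \eqref{eq:bezout}, Theorem~\ref{thm:infinity} and \eqref{eq:segre}, and then Lemma~\ref{lem:cauchy} and \eqref{eq:conj}, we obtain
\[
\deg\St(k,n)=\int_{P\times Q}\frac1{c(\calE)}
=\sum_{\lambda,\mu}M(\lambda+\delta,\mu+\delta)\int_Ps_{\lambda'}(\calK^*)\int_Qs_\mu(\calU^*).
\]
Apply Lemma~\ref{lem:OG} to both integrals. The integral over $Q$ vanishes unless $\mu_j=n-r-j$ for $1\le j\le r$. In that case it equals $2^r$, and $\mu+\delta=b$.

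The integral over $P$ vanishes unless $\lambda'=(n-r-1,\dots,n-r-p)$, and in that case it equals $2^p$. This $\lambda$ occurs in the sum: it is empty if $p=0$, and otherwise it has $n-r-1\le r$ parts by \eqref{eq:either}. For $1\le i\le r$ we have
\[
\lambda_i=\#\{j:1\le j\le p,\ n-r-j\ge i\}=\min\{k-r,\,n-r-i\},
\]
so $\lambda+\delta=a$. The sum thus reduces to the single term $2^{p+r}M(a,b)=2^kM(a,b)$.
\end{proof}

Note that $a_i=k-i$ for $i\le n-k$, and $a_i=n-2i$ for $i>n-k$.

\subsection{The range $n\le 2k-1$: non-intersecting lattice paths}

We use the Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV} in the following form. Take $r$ starting points and $r$ end points in $\mathbb Z^2$, and suppose that every non-intersecting family of paths between them joins the $i$-th starting point to the $i$-th end point for all $i$. Then the number of these families is the determinant of the matrix whose $(i,j)$ entry counts the paths from the $i$-th starting point to the $j$-th end point.

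\begin{corollary}\label{cor:paths}
If $n\le2k-1$, then $\deg\St(k,n)=2^kL_{k,n}$.
\end{corollary}

\begin{proof}
Here $r=\lfloor n/2\rfloor$, and the sequences $a,b$ of Theorem~\ref{thm:det} are those of Theorem~\ref{thm:main}. There are $\binom{a_i+b_j}{a_i}$ paths from $(-a_i,0)$ to $(0,b_j)$. They stay in the quadrant $\{x\le0\le y\}$, along whose boundary the points appear in the order
\[
(-a_1,0),\dots,(-a_r,0),(0,b_r),\dots,(0,b_1).
\]
By planarity, a non-intersecting family joins $(-a_i,0)$ to $(0,b_i)$ for all $i$. Hence $M(a,b)=L_{k,n}$.
\end{proof}

\begin{example}
For $\St(5,7)$ we have $a=(4,3,1)$ and $b=(5,3,1)$. In agreement with \cite[Table 1]{BG},
\[
\deg\St(5,7)=2^5\det\begin{pmatrix}126&35&5\\56&20&4\\6&4&2\end{pmatrix}=32\cdot464=14848 .
\]
\end{example}

\subsection{The range $n\ge 2k-1$: a Vandermonde determinant}

\begin{corollary}\label{cor:power}
If $n\ge2k-1$, then $\deg\St(k,n)=2^{\binom{k+1}2}$.
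\end{corollary}

\begin{proof}
Here $r\le n-k$, so $a_i=k-i$ for all $i$. The polynomial $f_d(u)=(u+1)\cdots(u+d)/d!$ agrees with $\binom{d+u}{d}$ at integers $u\ge0$. We claim that
\[
M(a,b)=\det\bigl[f_{k-i}(n-2j)\bigr]_{1\le i,j\le k}.
\]
If $n\ge2k$, then $r=k$ and this is the definition. If $n=2k-1$, then $r=k-1$, and the claim holds because the last column, with entries $f_{k-i}(-1)$, is $(0,\dots,0,1)^T$. Row operations replace each $f_d(u)$ by its leading term $u^d/d!$, so Vandermonde's formula gives
\[
M(a,b)=\frac{\prod_{1\le i<j\le k}2(j-i)}{\prod_{i=1}^k(k-i)!}=2^{\binom k2}.
\]
Multiplying by $2^k$ gives the result.
\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge2$, the two parts are Corollaries~\ref{cor:paths} and~\ref{cor:power}. For $n=1$, the variety $\St(1,1)=\{\pm1\}$ has degree $2$. Both formulas give this value, as $L_{1,1}=1$ counts the empty family.
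\end{proof}

The proof assigns a geometric origin to each part of the formula. The starting points of the paths encode the class of $P$, which governs the kernel of a matrix at infinity. The end points encode the class of $Q$, which governs its image. These classes are $2^{k-r}$ and $2^r$ times a Schubert class, and this accounts for the factor $2^k$. The argument does not construct a bijection between the points of a linear section and labeled families of paths, so it leaves open the question of \cite{BG} about a bijective proof.

\end{document}
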